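\documentclass[11pt]{amsart}
\usepackage[top=1.2in, bottom=1.5in, left=1.4in, right=1.4in]{geometry}
\usepackage{amsfonts, amssymb, amsmath}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}[2]{\langle #1 , #2 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Maximal non-central sections of the cube in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the $k$-dimensional sections of the unit $n$-cube which have largest volume among those at a given large distance $t$ from the center, for all $2\le k<n$. Previously this was known for lines and for hyperplanes. If $n-4t^2\le \max\{1,ck/\log k\}$, every maximal section lies in a $(k+1)$-dimensional face and is orthogonal to a main diagonal of that face. This range is optimal up to the logarithmic factor. We also prove an upper bound for all distances. It is attained whenever $n-4t^2$ is a multiple of $k$, and it is sharp up to a factor $10$ whenever $n-4t^2\le k$.
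\end{abstract}

\maketitle

\section{Introduction and main results}

The volume of central sections of the cube $Q^n:=[-\frac12,\frac12]^n$ has been studied in all dimensions $k$. Vaaler \cite{V} proved the lower bound $1$. Ball found the maximal hyperplane sections \cite{B1} and the upper bound $(n/k)^{k/2}$, which is attained if $k$ divides $n$ \cite{B2}. For the remaining values of $k$ we refer to Ivanov and Tsiutsiurupa \cite{IT} and to the recent preprint of Vu Khac Ky \cite{Ky}.

The corresponding problem for affine subspaces at a distance $t>0$ from the center is open in general, cf.\ the survey of Nayar and Tkocz \cite{NT}. Moody, Stone, Zach and Zvavitch \cite{MSZZ} solved it for lines. They also showed that the maximal hyperplanes are orthogonal to main diagonals if $t>\sqrt{n-1}/2$, and Pournin \cite{P1} extended this to $t>\sqrt{n-2}/2$ for $n\ge5$. K\"onig \cite{K} gave another proof of the result of \cite{MSZZ}, treated the simplex and the perimeter by the same method, and showed that for $n\ge5$ the main diagonal is a local maximum as long as $t>\frac{n-2}{2\sqrt n}$. Further local results are due to Pournin \cite{P2,P3}. In higher codimension, K\"onig and Rudelson \cite{KR} proved lower bounds for $t\le\frac12$. As far as we know, the maximal non-central sections have not been determined for any dimension $2\le k\le n-2$. This is the problem we consider here.

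For $1\le k<n$ and $0\le t<\sqrt n/2$ let
$$A_k(t):=\sup\{\vol_k(Q^n\cap F)\ |\ F \text{ affine},\ \dim F=k,\ \operatorname{dist}(0,F)=t\}.$$
The results are best expressed in terms of
$$N:=n-4t^2,\qquad m:=k+1 .$$
Thus $N=j$ at the centers of the $j$-dimensional faces. If $N<m$, put
$$r:=\sqrt{1-N/m},\qquad \sigma:=m(1-r),$$
$$F^*:=\Big\{x\in\R^n\ \Big|\ x_1+\dots+x_m=\frac{mr}2,\ \ x_{m+1}=\dots=x_n=\frac12\Big\}.$$
The subspace $F^*$ has dimension $k$ and distance $t$ from the origin. It cuts an $m$-dimensional face of the cube orthogonally to a main diagonal of that face. The section is a regular simplex if and only if $\sigma\le2$, that is, $N\le 4k/m$.

\begin{theorem}\label{th1}
Let $2\le k<n$. Assume that $0<N\le1$ or that $0<N\le\min\{\frac m4,\frac{4k}m\}$. Then
$$A_k(t)=\vol_k(Q^n\cap F^*)=\frac{\sqrt m}{k!}\Big(\frac\sigma2\Big)^k .$$
Up to symmetries of the cube, $F^*$ is the only maximal subspace.
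\end{theorem}

The condition $N\le1$ means $t\ge\sqrt{n-1}/2$, which is the range of \cite{MSZZ} together with its endpoint. For $k\ge14$ the theorem covers all distances at which $Q^n\cap F^*$ is a simplex. For $k=1$ it fails when $N$ is close to $1$, cf.\ \cite{K}. For large $k$ the same subspace remains maximal much further inside the cube.

\begin{theorem}\label{th2}
There is an absolute constant $c>0$ such that for all $2\le k<n$ and $0<N\le ck/\log k$
$$A_k(t)=\vol_k(Q^n\cap F^*)=\frac{\sqrt m}{k!}\sum_{0\le j<\sigma/2}(-1)^j\binom mj\Big(\frac\sigma2-j\Big)^k .$$
Up to symmetries of the cube, $F^*$ is the only maximal subspace.
\end{theorem}

\begin{remark}
The bound $ck/\log k$ cannot be replaced by $k$. For $N=k$, a $k$-dimensional face has volume $1$, whereas $\vol_k(Q^n\cap F^*)<1$. Indeed, the latter is the value at $\frac12$ of an even unimodal probability density whose support is larger than $[-\frac12,\frac12]$. In the special case $k=n-1$, Theorems \ref{th1} and \ref{th2} enlarge the range $N<2$ of \cite{P1} for $n\ge9$.
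\end{remark}

To state a bound for all distances, let $I(x):=\sup_{\theta}\big(\theta x-\log\frac{\sinh\theta}\theta\big)$, $|x|<1$, be the Cram\'er transform of the uniform distribution on $[-1,1]$. Define
$$g(\gamma):=\exp\big(-I(\sqrt{1-\gamma})\big)\quad(0<\gamma\le1),\qquad g(\gamma):=\sqrt\gamma\quad(\gamma\ge1).$$

\begin{theorem}\label{th3}
For all $1\le k<n$ and $0<N\le n$ we have $A_k(t)\le g(N/k)^k$. Moreover:

(a) If $N\ge k$, then $\lfloor N/k\rfloor^{k/2}\le A_k(t)\le (N/k)^{k/2}$. In particular, if $N$ is a multiple of $k$, then
$$A_k(t)=\Big(\frac{n-4t^2}k\Big)^{k/2}.$$

(b) If $N\le k$, then $\frac1{10}\,g(N/k)^k\le\vol_k(Q^n\cap F^*)\le A_k(t)\le g(N/k)^k$.
\end{theorem}

For $t=0$, part (a) is Ball's theorem \cite{B2}. For $N=k$ it says that the $k$-dimensional faces are maximal at their distance. We do not determine the exact value of $A_k(t)$ at the distances not covered by Theorems \ref{th1}, \ref{th2} and \ref{th3}(a).

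Our starting point is the method of K\"onig \cite{K}, see also \cite{MSZZ,LT}. A distant hyperplane cuts off a single vertex, so the section is a simplex whose volume is an explicit product. The Lagrange equations then reduce to a quadratic equation, one root of which has to be excluded. A subspace of smaller dimension lies in such a hyperplane, so we have to find the largest sections of these simplices. They need not be faces for a general simplex, by an example of Walkup \cite{W}. For the regular simplex they are faces, by results of Ball \cite{B3,B4}. We extend this to all simplices which can be cut off from a vertex of the cube.

\begin{proposition}\label{prop1}
Let $0<p_1\le\dots\le p_n$, $\rho>0$ and $1\le k<n$. Every $k$-dimensional compact convex subset $S$ of the simplex $\{y\in\R^n\ |\ y_i\ge0,\ \pr py=\rho\}$ satisfies
\begin{equation}\label{eqG}
\vol_k(S)\le G:=\frac{\rho^k}{k!}\ \frac{(p_1^2+\dots+p_m^2)^{1/2}}{p_1\cdots p_m}.
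\end{equation}
The number $G$ is the volume of the face with vertices $(\rho/p_i)e_i$, $i\le m$.
\end{proposition}

\section{Sections of simplices cut off from an orthant}

Let $J:=\{1,\dots,m\}$. Given $\alpha_1,\dots,\alpha_n\in\R^k$ and a set $B$ of $k$ indices, let $d_B$ be the square of the determinant of $(\alpha_i)_{i\in B}$. Put
$$C_k:=\frac1{m(km)^k}.$$
The first lemma is a form of Ball's estimate \cite{B4} for ellipsoids in the regular simplex. We include a proof since we need the intermediate inequality.

\begin{lemma}\label{lem1}
Let $\sum_i\alpha_i=0$, $Q:=\sum_i|\alpha_i|$ and $D:=\det(\sum_i\alpha_i\alpha_i^T)^{1/k}$. Then
\begin{equation}\label{eq2.1}
kD\le\sum_i|\alpha_i|^2\le Q^2-k^2D .
\end{equation}
In particular $D\le Q^2/(km)$, with equality if the $\alpha_i$ are the $m$ vertices of a regular simplex centered at $0$.
\end{lemma}

\begin{proof}
We may assume that $M:=\sum\alpha_i\alpha_i^T$ is invertible. Put $\pi_i:=|\alpha_i|$, $w_i:=M^{-1/2}\alpha_i$ and $z:=Q^{-1}\sum\pi_iw_i$. The matrix with rows $w_i$ has orthonormal columns, so $|w_i-w_j|^2\le|e_i-e_j|^2\le2$. Since $\sum\alpha_i=0$, we have $\tr M^{1/2}=\sum\pr{\alpha_i}{w_i-z}$. By Cauchy--Schwarz,
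$$(\tr M^{1/2})^2\le Q\sum_i\pi_i|w_i-z|^2=\sum_{i<j}\pi_i\pi_j|w_i-w_j|^2\le Q^2-\sum_i\pi_i^2 .$$
The arithmetic-geometric mean inequality gives $\tr M^{1/2}\ge k\sqrt D$ and $\sum\pi_i^2=\tr M\ge kD$. For the regular simplex, $M=\frac{Q^2}{km}\,{\rm Id}$.
\end{proof}

\begin{lemma}\label{lem2}
Let $\sum_i\alpha_i=0$ and $\sum_i|\alpha_i|\le1$. For every set $B_0$ of $j$ indices, $0\le j\le k$,
$$\sum_{B\supset B_0}d_B\le(m-j)\,C_k .$$
\end{lemma}

\begin{proof}
For $j=0$ this is Lemma \ref{lem1} and the Cauchy--Binet formula. Let $j\ge1$ and $B_0=\{1,\dots,j\}$. We may assume that $H:={\rm span}(\alpha_1,\dots,\alpha_j)$ has dimension $j$. Write $\alpha_i=\alpha_i'+\alpha_i''$ with $\alpha_i'\in H^\perp$ and $\alpha_i''\in H$. Then $\sum_{i>j}\alpha_i'=0$ and
\begin{equation}\label{eq2.2}
\sum_{B\supset B_0}d_B=|\alpha_1\wedge\dots\wedge\alpha_j|^2\ \det{}_{H^\perp}\Big(\sum_{i>j}\alpha_i'\alpha_i'^T\Big),
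\end{equation}
where the last factor is $1$ if $j=k$.

Let $l:=k-j$, $Q':=\sum_{i>j}|\alpha_i'|$ and $\beta:=\sum_{i>j}\alpha_i''$. Let $u_0,\dots,u_l$ be unit vectors forming a regular simplex in $H^\perp$, with $u_0:=0$ if $l=0$. We replace $\alpha_{j+1},\dots,\alpha_n$ by the $l+1$ vectors
$$\frac{\beta+Q'u_s}{l+1},\qquad s=0,\dots,l .$$
Their sum is $\beta$. Their total length is $(|\beta|^2+Q'^2)^{1/2}$, which is at most $\sum_{i>j}|\alpha_i|$ by the triangle inequality. By Lemma \ref{lem1} in $H^\perp$, the replacement does not decrease \eqref{eq2.2}.

The new family consists of $m$ vectors with sum zero. Hence its $m$ numbers $d_B$ are equal, and by the case $j=0$ each of them is at most $C_k$. Exactly $m-j$ of the sets $B$ contain $B_0$.
\end{proof}

We use Ball's volume ratio theorem \cite{B3} in the following form. Let $S\subset\R^n$ be a $k$-dimensional compact convex set, and let $q+AB_2^k$ be the ellipsoid of maximal volume in $S$, where $A$ is an $n\times k$ matrix and $B_2^k$ is the Euclidean unit ball. Then
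\begin{equation}\label{eq2.3}
\vol_k(S)\le\kappa_k\sqrt{\det(A^TA)},\qquad \kappa_k:=\frac{k^{k/2}m^{m/2}}{k!}.
\end{equation}
Here $\kappa_k$ is the volume of the regular simplex circumscribed about $B_2^k$. Note that $\kappa_k^2C_k=(k!)^{-2}$.

\medskip
{\it Proof of Proposition \ref{prop1}.}
Let $a_i\in\R^k$ be the rows of $A$. Since the ellipsoid lies in the simplex, $|a_i|\le q_i$, $\sum p_ia_i=0$ and $\sum p_iq_i=\rho$. Therefore Lemma \ref{lem2} applies to
\begin{equation}\label{eq2.4}
\alpha_i:=p_ia_i/\rho .
\end{equation}
With $\omega_B:=\prod_{i\in B}p_i^{-2}$ we have $\det(A^TA)=\rho^{2k}\sum_B\omega_Bd_B$.

Let $\tau(B)\in J$ be the least index which is not in $B$. Since the $p_i$ increase, $\omega_B\le\omega_{J\setminus\{\tau(B)\}}$, and $\omega_{J\setminus\{\tau\}}$ is non-decreasing in $\tau$. By Lemma \ref{lem2},
$$\sum_{\tau(B)>j}d_B\le(m-j)C_k\qquad(0\le j\le k).$$
Summation by parts and \eqref{eq2.3} now give
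\begin{equation}\label{eq2.5}
\Big(\frac{\vol_k(S)}{\kappa_k\rho^k}\Big)^2\le\sum_B\omega_Bd_B\le\sum_B\omega_{J\setminus\{\tau(B)\}}d_B\le C_k\sum_{\tau\in J}\omega_{J\setminus\{\tau\}}=\Big(\frac G{\kappa_k\rho^k}\Big)^2 .
\end{equation}
Finally, the pyramid with apex $0$ over the face in question has volume $\rho^m/(m!\,p_1\cdots p_m)$ and height $\rho/(p_1^2+\dots+p_m^2)^{1/2}$. So the face has volume $G$. \hfill$\Box$

\section{Sections of the cube at large distances}

From now on we work with the cube $K:=[-1,1]^n$. This multiplies distances by $2$ and volumes by $2^k$, and we keep the notation $F^*$ for the dilated subspace. Put
$$q_0:=1-r,\qquad U:=\frac{\sqrt m\,\sigma^k}{k!},\qquad p^*:=(\underbrace{r,\dots,r}_m,1,\dots,1).$$
Thus $\sigma=mq_0$, and $p^*$ is the point of $F^*$ nearest to $0$. In the coordinates $y_i=1-x_i$, $i\in J$, the set $K\cap F^*$ is the part of the simplex $\{y\ge0,\ \sum y_i=\sigma\}$ where all $y_i\le2$. This simplex has volume $U$. Inclusion-exclusion gives the formulas for $\vol_k(Q^n\cap F^*)$ in Theorems \ref{th1} and \ref{th2}.

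Let $F$ be a $k$-dimensional affine subspace such that $S:=K\cap F$ has positive volume. Let $p$ be the point of $F$ nearest to $0$, so that $N=n-|p|^2$. Let $x+AB_2^k$ be the ellipsoid of maximal volume in $S$, and let $a_i$ be the rows of $A$. After a symmetry of the cube we may assume that
$$x_i\ge0\quad\text{for all }i,\qquad p_1\le\dots\le p_n .$$
Put $q_i:=1-x_i\in[0,1]$ and $\gamma_i:=1-x_i^2+(x_i-p_i)^2$. Since the ellipsoid lies in $K$ and $x-p\perp p$,
\begin{equation}\label{eq3.1}
|a_i|\le q_i,\qquad \gamma_i\ge2q_i-q_i^2,\qquad\sum_i\gamma_i=N .
\end{equation}

Suppose that $p_1>0$. The substitution $z\mapsto(1,\dots,1)-z$ maps $S$ into the simplex of Proposition \ref{prop1} with $\rho:=\sum_ip_i-|p|^2$, and it maps $x$ to $q$. So \eqref{eqG} and \eqref{eq2.5} hold. Define
$$\lambda:=\Big(\frac1m\sum_{i\in J}p_i^2\Big)^{1/2},\qquad b_i:=\frac{p_i}\lambda\ \ (i\in J),\qquad v:=\sum_{i\in J}(b_i-1)^2,$$
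$$\Delta:=v+m(\lambda-r)^2+\sum_{l>m}(1-p_l)^2 .$$
As the $p_i$ increase, $\lambda\le|p|/\sqrt n<1$. Also $\sum b_i^2=m$, so $\sum b_i=m-v/2$. We insert $2p_l=1+p_l^2-(1-p_l)^2$ for $l>m$ and $|p|^2=n-m+mr^2$ into the definition of $\rho$. This gives
\begin{equation}\label{eq3.2}
\frac\rho\lambda=\sigma-\frac v2-\frac{\Delta-v}{2\lambda}\le\sigma-\frac\Delta2 .
\end{equation}
Hence $\Delta<2\sigma$ and
\begin{equation}\label{eq3.3}
G=\frac{\sqrt m\,(\rho/\lambda)^k}{k!\,\prod b_i}\le U\,\frac{(1-\Delta/(2\sigma))^k}{\prod b_i}.
\end{equation}
Moreover, $|p-p^*|^2\le2\Delta$.

If $N>1$, the hyperplane through $p$ orthogonal to $p$ may cut off more than one vertex, and $G$ is unbounded as $p_1\to0$. We therefore treat small values of $p_1$ separately.

\begin{proposition}\label{prop2}
Let $k\ge3$ and $0<N\le m/4$.

(a) If $p_1\le\frac1{16}$, then $\vol_k(S)\le e^{-1/20}\,U$.

(b) If $p_1>\frac1{16}$, then $\vol_k(S)\le G\le e^{-\Delta/5}\,U$.
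\end{proposition}

\begin{proof}
The assumption means that $0<q_0\le1-\frac{\sqrt3}2<0.134$.

(a) Let $M:=A^TA$, $w_i:=M^{-1/2}a_i$ and $c_i:=|w_i|^2$. Then $\sum w_iw_i^T={\rm Id}$, so $0\le c_i\le1$ and $\sum c_i=k$. Terms with $c_i=0$ are read as zero below. For the unit vectors $u_i:=w_i/\sqrt{c_i}$, Jensen's inequality gives
$$\pr{(\log M)u_i}{u_i}\le\log\pr{Mu_i}{u_i}=\log(|a_i|^2/c_i).$$
Multiplying by $c_i$ and summing, we get
\begin{equation}\label{eq3.4}
\tfrac12\log\det M\le\sum_ic_i\log\frac{q_i}{\sqrt{c_i}} .
\end{equation}
We estimate the right side under the constraint \eqref{eq3.1} by means of a Lagrange multiplier $\Lambda$. Put
$$\gamma_0:=\frac Nm=2q_0-q_0^2,\quad\Lambda:=\frac1{2q_0(1-q_0)},\quad\mu:=\log q_0-\Lambda\gamma_0,\quad\gamma_*:=\Big(\frac{15}{16}\Big)^2,$$
$$h:=\Lambda(\gamma_*-2\gamma_0)+\log q_0=\frac{\gamma_*}{2q_0}+\log q_0-1-\frac{1-\gamma_*/2}{1-q_0}.$$
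The last expression decreases in $q_0$ for $q_0<\gamma_*/2$. Its value at $q_0=1-\frac{\sqrt3}2$ is $-0.377\ldots$, so $h>-0.38$. Since $\Lambda\gamma_0>1$, it follows that $\mu<-1$ and $\Lambda+\mu\ge h+\Lambda\gamma_0>0$.

Let $\psi(s):=2s-s^2$ for $s\le1$ and $\psi(s):=s$ for $s\ge1$. The critical points of $\log s-\Lambda\psi(s)$ in $(0,1)$ solve the quadratic equation
$$s(1-s)=q_0(1-q_0).$$
The root $q_0$ is a local maximum with value $\mu$, and the root $1-q_0$ is a local minimum. On $[1,\infty)$ the function decreases from the value $-\Lambda<\mu$. Hence $\log s\le\mu+\Lambda\psi(s)$ for all $s>0$. Since $c_i,q_i\le1$, we have $c_i\psi(q_i/c_i)\le2q_i-q_i^2\le\gamma_i$. Therefore
$$c_i\log\frac{q_i}{\sqrt{c_i}}\le c_i\log\frac{q_i}{c_i}\le c_i\mu+\Lambda\gamma_i .$$

For $i=1$ we can do better. As $0\le x_1\le1$ and $p_1\le\frac1{16}$, we have $\gamma_1=1-2x_1p_1+p_1^2\ge\gamma_*$. Thus
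$$c_1\log\frac{q_1}{\sqrt{c_1}}\le-\frac{c_1}2\log c_1\le\frac{1-c_1}2\le c_1\mu-\mu\le c_1\mu+\Lambda\gamma_1-(\Lambda\gamma_*+\mu).$$
Adding these inequalities in \eqref{eq3.4}, we find
$$\tfrac12\log\det M\le k\mu+\Lambda m\gamma_0-\Lambda\gamma_*-\mu=k\log q_0-h .$$
On the other hand,
\begin{equation}\label{eq3.5}
U=\kappa_k\,q_0^k\,(m/k)^{k/2},
\end{equation}
and $\frac k2\log\frac mk\ge\frac32\log\frac43>0.43$. By \eqref{eq2.3}, $\vol_k(S)\le e^{0.38-0.43}\,U$.

(b) We have $b_i\ge p_i>\frac1{16}$. The function
$$\frac{b-1-\log b}{(b-1)^2}=\int_0^1\frac{s\,ds}{1+s(b-1)}$$
is decreasing in $b$, and it is less than $2.09$ at $b=\frac1{16}$. Hence
$$-\sum\log b_i=\frac v2+\sum(b_i-1-\log b_i)\le2.59\,\Delta .$$
Since $\frac k{2\sigma}=\frac k{2mq_0}\ge\frac3{8\cdot0.134}>2.79$, the claim follows from \eqref{eq3.3}.
\end{proof}

{\it Proof of Theorem \ref{th1}.}
In both ranges $\sigma\le2$, so $\vol_k(K\cap F^*)=U$. Assume that $\vol_k(S)\ge U$. We have to show that $F=F^*$.

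(i) If $k\ge3$, then $N\le m/4$. Proposition \ref{prop2} gives $p_1>0$, $\Delta=0$ and $\vol_k(S)=G=U$.

(ii) Let $k=2$, so that $N\le1$. Since $A$ has rank $2$, there is $i\ne1$ with $q_i>0$, and then $\gamma_i>0$. Hence $\gamma_1<1$, which forces $p_1>0$. Put $w:=v/2$ and $\sigma_\pm:=3\pm\sqrt6$. Then $w<\sigma\le\sigma_-$.

The elementary symmetric functions $s_1,s_2,s_3$ of $b_1,b_2,b_3$ satisfy $s_1=3-w$ and $2s_2=s_1^2-3$. Schur's inequality $s_1^3-4s_1s_2+9s_3\ge0$ gives
$$b_1b_2b_3\ge\frac{s_1(s_1^2-6)}9=\Big(1-\frac w3\Big)\Big(1-\frac w{\sigma_+}\Big)\Big(1-\frac w{\sigma_-}\Big).$$
Since $\frac13+\frac1{\sigma_+}<\frac1{\sigma_-}$, the right side is larger than $(1-w/\sigma)^2$ unless $w=0$. By \eqref{eq3.3} we obtain again $\Delta=0$ and $\vol_k(S)=G=U$.

(iii) In both cases $p=p^*$, and there is equality throughout \eqref{eq2.5}. If $B\not\subset J$, then $\omega_B<\omega_{J\setminus\{\tau(B)\}}$ because $r<1$. Hence $d_B=0$ for all such $B$. Every non-zero row of $A$ belongs to a basis of rows, so $a_l=0$ for $l>m$. Thus $F-p^*$ is a $k$-dimensional subspace of $\R^m\times\{0\}$ which is orthogonal to $p^*$. This means that $F=F^*$. \hfill$\Box$

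\medskip
If $\sigma>2$, the section $K\cap F^*$ is a simplex with its corners removed. For $N\le ck/\log k$ these corners are very small. A maximal subspace then almost attains equality in all estimates above, and we use this to move it into a face.

\medskip
{\it Proof of Theorem \ref{th2}.}
We prove the claim for $N\le k/(102\log k)$ and $k\ge k_0$, where $k_0$ is a sufficiently large absolute constant. Dimensions $k<k_0$ are covered by Theorem \ref{th1} if $c$ is small enough. By the same theorem we may assume that $\sigma>2$. All constants in $O(\cdot)$ are absolute.

Let $X$ be uniformly distributed on $\{X\in\R^m\ |\ X_i\ge0,\ \sum X_i=1\}$ and
$$\Phi(u):=\mathbb P(X_i\le u_i\text{ for all }i),\qquad\phi(\theta):=\log\Phi\Big(\frac{2\theta}\sigma,\dots,\frac{2\theta}\sigma\Big).$$
The function $\Phi$ is symmetric, non-decreasing in each variable and, by Pr\'ekopa's theorem, log-concave. We have $\vol_k(K\cap F^*)=Ue^{\phi(1)}$. Put $\e:=k^{-100}$. Since $\mathbb P(X_1>s)=(1-s)^k$ for $0\le s\le1$ and $\sigma\le N$,
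$$e^{\phi(1)}\ge e^{\phi(1/2)}\ge1-me^{-k/\sigma}\ge1-\e .$$
Assume that $\vol_k(S)\ge\vol_k(K\cap F^*)$. Then $\vol_k(S)\ge(1-\e)U$, and Proposition \ref{prop2} gives
\begin{equation}\label{eq3.6}
p_1>\tfrac1{16},\qquad\Delta\le6\e,\qquad|p-p^*|\le4k^{-50},\qquad\vol_k(S)\ge(1-\e)G .
\end{equation}

(i) {\it The case $n=m$.} Here $\lambda=r$ and $\Delta=v$. The substitution $X_i=p_iy_i/\rho$ shows that $\vol_k(S)=G\,\Phi(2p/\rho)$. By \eqref{eq3.2}, $2p_i/\rho=2b_i/(\sigma-v/2)$. The mean of these numbers is at most $2(1+v)/\sigma$. By symmetry and log-concavity, $\log\Phi(2p/\rho)\le\phi(1+v)$. As $\phi$ is concave and non-positive,
$$\phi(1+v)-\phi(1)\le2v\,\big(\phi(1)-\phi(\tfrac12)\big)\le4\e v .$$
Thus $\vol_k(S)\le e^{-v/5+4\e v}\,\vol_k(K\cap F^*)$. This forces $v=0$ and $F=F^*$, which proves the theorem for $n=m$.

(ii) {\it The case $n>m$: location of the ellipsoid.} Let $\Omega:=r^{-2k}$. By \eqref{eq3.6}, $\omega_B=\Omega\,(1+O(k^{-49}))$ for $B\subset J$. Since $\sigma>2$, we have $r<1-2/m$, and so $\omega_B\le\Omega\,(1-1/k)$ for $B\not\subset J$. By \eqref{eq2.5} and \eqref{eq3.6},
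$$\sum_B\omega_Bd_B\ge\Omega\,mC_k\,(1-O(k^{-49})).$$
Together with $\sum_Bd_B\le mC_k$, this yields $\sum_{B\subset J}d_B\ge C_k\,(m-O(k^{-47}))$. Each $d_B$ is at most $C_k$ by Lemma \ref{lem2}. Hence $d_B\ge C_k\,(1-O(k^{-47}))$ for every $B\subset J$.

Fix such a set $B$. We apply Lemma \ref{lem1} to the vectors $\alpha_i$, $i\in B$, from \eqref{eq2.4} and the vector $-\sum_{i\in B}\alpha_i$. Denote their lengths by $\pi_1,\dots,\pi_m$. For this family $Q\le1$ and $D^k=m\,d_B$. So \eqref{eq2.1} gives $Q=1-O(k^{-47})$ and $\sum\pi_i^2\le\frac1m+O(k^{-47})$. Therefore
$$\sum_i\Big(\pi_i-\frac1m\Big)^2=\sum_i\pi_i^2-\frac{2Q}m+\frac1m=O(k^{-47}).$$
It follows that $p_iq_i/\rho\ge|\alpha_i|\ge\frac1m-O(k^{-23})$ for all $i\in J$. Since $\sum_{i=1}^np_iq_i/\rho=1$,
$$\sum_{i\in J}\Big|\frac{p_iq_i}\rho-\frac1m\Big|+\sum_{l>m}\frac{p_lq_l}\rho=O(k^{-22}).$$
By \eqref{eq3.2} and \eqref{eq3.6}, $\rho=r\sigma\,(1+O(k^{-50}))$. As $\sigma\le k$, we conclude that
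\begin{equation}\label{eq3.7}
\sum_{i\in J}|q_i-q_0|+\sum_{l>m}q_l=O(k^{-21}),\qquad|x-p|=O(k^{-21}).
\end{equation}

Let $z_1,\dots,z_k$ be the eigenvalues of $A^TA$ divided by $q_0^2m/k$. By \eqref{eq2.3} and \eqref{eq3.5}, $\prod z_j\ge(1-\e)^2$. From $\tr A^TA\le\sum q_i^2$, \eqref{eq3.7} and $q_0>2/m$ we get $\sum z_j\le k+O(k^{-19})$. Hence $\sum(z_j-1-\log z_j)=O(k^{-19})$, and all $z_j$ are at least $\frac12$. So all semi-axes of the ellipsoid are at least $q_0/\sqrt2\ge1/k$. Consequently $S$ contains the ball in $F$ of radius $1/k$ about $x$, and also the one of radius $1/(2k)$ about $p$.

(iii) {\it Projection onto a face.} Let $w_l$ be the orthogonal projection of $e_l$ onto $E:=F-p$, and put
$$Y:=\sum_{l>m}|w_l|,\qquad Z:=\sum_{l>m}(1-p_l).$$
The two balls lie in $K$. Hence $|w_l|\le kq_l$ and $0\le|w_l|\le2k(1-p_l)$. By \eqref{eq3.7},
\begin{equation}\label{eq3.8}
Y=O(k^{-20}),\qquad Y^2\le2kYZ=O(k^{-19})\,Z .
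\end{equation}
Let $P:\R^n\to\R^m$ be the projection onto the first $m$ coordinates. Its squared Jacobian on $E$ is
$$\det{}_E\Big({\rm Id}-\sum_{l>m}w_lw_l^T\Big)\ge1-Y^2 .$$
Thus $PF$ is a hyperplane in $\R^m$, and $\vol_k(S)\le e^{Y^2}\vol_k(PS)$. For $z\in E$ we have $\sum_{l>m}|z_l|\le Y|z|$. Since $0<p_l\le1$,
\begin{align*}
|P(p+z)|^2&=|p|^2+|z|^2-\sum_{l>m}(p_l+z_l)^2\\
&\ge mr^2+\sum_{l>m}(1-p_l^2)+(1-Y^2)|z|^2-2Y|z|\ \ge\ mr^2+Z-2Y^2 .
\end{align*}
By \eqref{eq3.8}, the distance $s$ of $PF$ from $0$ satisfies $s^2\ge s_0^2+Z/2$, where $s_0:=r\sqrt m$. Since $s<\sqrt m$, we get $s-s_0\ge Z/(4\sqrt m)$.

Let $V(s)$ be the volume of the section of $[-1,1]^m$ by the hyperplane orthogonal to a main diagonal at distance $s$. Then $V(s_0)=\vol_k(K\cap F^*)$. By (i) and Theorem \ref{th1}, $\vol_k(PS)\le V(s)$. The function $V$ is log-concave, $V(0)\ge2^k$ by \cite{V}, and $V(s_0)\le U\le\sqrt m\,(e\sigma/k)^k\le1$. So the slope of $\log V$ to the right of $s_0$ is at most $-1/\sqrt m$. Altogether,
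$$\vol_k(S)\le\exp\Big(Y^2-\frac Z{4m}\Big)\vol_k(K\cap F^*).$$
In view of \eqref{eq3.8}, this is only possible if $Z=Y=0$. Then $F$ lies in the affine hull of the face $x_{m+1}=\dots=x_n=1$, and $F=F^*$ by (i). \hfill$\Box$

\section{Sections of the cube at arbitrary distances}

For $\theta>0$ let
$$L(\theta):=\coth\theta-\frac1\theta=\sum_{j\ge1}\frac{2\theta}{\theta^2+j^2\pi^2}.$$
The probability density on $[-1,1]$ proportional to $e^{\theta y}$ has mean $x=L(\theta)$ and variance $L'(\theta)$, and $I'(x)=\theta$. For $|x|<1$ we denote by $f_x$ the density of this form which has mean $x$, allowing $\theta\le0$. Then $\log f_x$ is affine on $[-1,1]$, and $f_x(x)=e^{I(x)}/2$.

\begin{lemma}\label{lem3}
The function $\log g$ is concave and increasing on $(0,\infty)$. The quotient $g(\gamma)/\sqrt\gamma$ is non-decreasing, and $g(\gamma)/\gamma^{3/2}$ is non-increasing. Moreover, for $x=L(\theta)\in(0,1)$,
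$$\sqrt{L'(\theta)}\le1-x\le e^{-I(x)} .$$
\end{lemma}

\begin{proof}
By the series, $L(\theta)/\theta$ decreases from the value $\frac13$. Hence $L'\le x/\theta$, and direct differentiation gives
$$0<L'(\theta)=1-x^2-\frac{2x}\theta\le\frac x\theta .$$
For $\gamma=1-x^2\in(0,1)$ we have $(\log g)'(\gamma)=\theta/(2x)$. This decreases to $\frac32$ as $\gamma$ increases to $1$, and $1\le\gamma\,(\log g)'(\gamma)\le\frac32$. For $\gamma>1$ we have $(\log g)'(\gamma)=1/(2\gamma)$. The statements about $g$ follow.

Since $1-x\le1/\theta$, we get $L'(\theta)\le1-x^2-2x(1-x)=(1-x)^2$. Finally, Jensen's inequality on $[2x-1,1]$ gives $\frac12\int_{-1}^1e^{sy}\,dy\ge(1-x)e^{sx}$ for all $s\in\R$. This means that $I(x)\le-\log(1-x)$.
\end{proof}

{\it Proof of Theorem \ref{th3}.}
(i) We follow Ball \cite{B2}, but apply the Brascamp--Lieb inequality to exponential functions adapted to the centroid. This amounts to its entropy form, due to Carlen and Cordero-Erausquin \cite{CC}.

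Let $F=p+E$ with $p\perp E$, and let $S=K\cap F$ have positive volume. Let $x$ now denote the centroid of $S$. Let $w_i$ be the orthogonal projection of $e_i$ onto $E$ and $c_i:=|w_i|^2$. Sums and products are taken over the indices with $c_i>0$. For these, $|x_i|<1$. Also $\sum c_i=k$, and the unit vectors $u_i:=w_i/\sqrt{c_i}$ satisfy $\sum c_iu_iu_i^T={\rm Id}_E$.

The geometric Brascamp--Lieb inequality \cite{B2} states that
$$\int_E\prod h_i(\pr z{u_i})^{c_i}\,dz\le\prod\Big(\int_\R h_i\Big)^{c_i}$$
for non-negative integrable functions $h_i$. With $h_i(s):=f_{x_i}(p_i+\sqrt{c_i}\,s)$ it gives
$$\int_S\prod f_{x_i}(y_i)^{c_i}\,dy\le\prod c_i^{-c_i/2}.$$
The integrand is the exponential of an affine function on $S$. By Jensen's inequality, the left side is at least $\vol_k(S)\prod f_{x_i}(x_i)^{c_i}$. Using Lemma \ref{lem3} and $\sum(1-x_i^2)\le n-|x|^2\le N$, we obtain
$$2^{-k}\vol_k(S)\le\prod\Big(\frac{g(1-x_i^2)}{\sqrt{c_i}}\Big)^{c_i}\le\prod g\Big(\frac{1-x_i^2}{c_i}\Big)^{c_i}\le g\Big(\frac Nk\Big)^k .$$

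(ii) Let $N\ge k$ and $j:=\lfloor N/k\rfloor$. Divide $kj$ of the coordinates into $k$ blocks of size $j$, and require the coordinates in each block to be equal. Fix the other $n-kj\ge n-N$ coordinates at values in $[-1,1]$ whose squares add up to $n-N$. This defines a subspace at the required distance. Its section is a cube of side $2\sqrt j$, which proves (a).

(iii) Let $N\le k$ and $r=L(\theta)$. Let $Y_1,\dots,Y_m$ be independent with density $f_r$, and let $f$ be the density of $W:=m^{-1/2}\sum Y_i$. On the part of $[-1,1]^m$ where $\sum y_i=mr$, the joint density is equal to $(e^{I(r)}/2)^m$. Therefore
$$f(\mathbb EW)=(e^{I(r)}/2)^m\,\vol_k(K\cap F^*).$$
The density $f$ is log-concave with variance $L'(\theta)$. By Jensen's inequality and the maximality of the Gaussian entropy,
$$f(\mathbb EW)\ge\exp\big(\mathbb E\log f(W)\big)\ge(2\pi e\,L'(\theta))^{-1/2}.$$
Now $e^{-I(r)}=g(N/m)$, and Lemma \ref{lem3} yields
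$$2^{-k}\vol_k(K\cap F^*)\ge\frac2{\sqrt{2\pi e}}\ g\Big(\frac Nm\Big)^k\ge\frac2{\sqrt{2\pi e}}\Big(\frac km\Big)^{3k/2}g\Big(\frac Nk\Big)^k .$$
The factor in front of $g(N/k)^k$ is at least $\sqrt{2/\pi}\,e^{-2}>\frac1{10}$. This proves (b). \hfill$\Box$

\end{document}
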